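\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}[1][Proof]{\medskip\noindent\textbf{#1.}\ }{\hfill$\square$\medskip}

\begin{document}
\title{\textbf{Uniqueness and Non-linear Stability of Periodic Traveling Waves of Arbitrary Amplitude for the Schr\"odinger-Benjamin-Ono System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat two problems for the Schr\"odinger-Benjamin-Ono system on the circle, in the regime where the energy is coercive. First, we prove global well-posedness in the energy space, with unconditional uniqueness, for every nonzero dispersion coefficient, including the resonant one. Second, and mainly, we determine all the positive periodic traveling waves with one symmetric crest per period. For each dispersion coefficient and each admissible speed they form a single analytic curve, parametrized by the mass above an explicit threshold. Each wave is nondegenerate, is orbitally stable, and is up to symmetries the only local minimizer of the energy at its mass. Stability was known only for small dispersion, near the dnoidal waves. The proof rests on a sum-of-squares bound for the linearized operator, which holds for the Hartree equation on the circle with any symmetric decreasing kernel.
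\end{abstract}

\section{Introduction}

The subject of this paper is the Schr\"odinger-Benjamin-Ono (SBO) system
\begin{equation}\label{sbo}
\left\{\begin{array}{l}
iu_t+u_{xx}=\alpha vu,\\
v_t+\gamma Dv_x=\beta(|u|^2)_x,
\end{array}\right.
\end{equation}
for a complex function $u$ and a real function $v$ with spatial period $L$. The operator $D$ has symbol $|k|$. Funakoshi and Oikawa \cite{FO} derived \eqref{sbo} for a short surface wave coupled to a long internal wave in deep water. Its flow preserves $\int|u|^2$, $\int v$ and the energy
$$
\int |u_x|^2+\alpha v|u|^2-\frac{\alpha\gamma}{2\beta}|D^{1/2}v|^2\,dx .
$$
The quadratic part of the energy is nonnegative when $\alpha\beta\gamma<0$, which we assume throughout. By reflecting $x$ and rescaling $u,v,x,t$ we may then take
\begin{equation}\label{norm}
\alpha=\beta=1,\qquad L=2\pi,\qquad \gamma=-\nu,\quad \nu=|\gamma|>0 .
\end{equation}

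On the line, the Cauchy problem was studied by Bekiranov, Ogawa and Ponce \cite{BOP}, Pecher \cite{Pe}, Angulo, Matheus and Pilod \cite{AMP} and Domingues \cite{Do}; Dai and Forlano \cite{DF} give a recent account. On the circle, global well-posedness in $H^1\times H^{1/2}$ was obtained in \cite{AMP} for $\nu\neq1$, and Oh \cite{Oh} constructed global solutions on the support of the Gibbs measure. The resonant value $\nu=1$ was left open in \cite{AMP}, where the bilinear estimates are shown to fail for it at every regularity. In Theorem \ref{gwp} we prove global well-posedness in $H^1\times H^{1/2}$ for all $\nu>0$. We use a modified energy for the difference of two solutions, so uniqueness holds without any auxiliary space.

Our main concern is with the traveling waves
\begin{equation}\label{tw}
u=e^{i\omega t}e^{ic(x-ct)/2}\phi(x-ct),\qquad v=\psi(x-ct),
\end{equation}
where $\phi,\psi$ are real and $2\pi$-periodic. With $\sigma=\omega-c^2/4$, the profiles solve
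\begin{equation}\label{prof}
\phi''-\sigma\phi=\psi\phi,\qquad (c+\nu D)\psi+\phi^2=\text{const}.
\end{equation}
For $\nu=0$ this reduces to the cubic Schr\"odinger equation. Its dnoidal waves are stable by the work of Angulo \cite{An}, and more general periodic waves were studied by Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH}. Angulo, Matheus and Pilod \cite{AMP} continued each dnoidal wave to small $\nu$ and proved that the resulting waves are stable. The admissible size of $\nu$ there depends on the wave and is not explicit. For solitary waves, see Angulo and Montenegro \cite{AM}. We know of no uniqueness or stability theorem for nonconstant solutions of \eqref{prof} outside the perturbative regime. The obstacle is that the linearized operator is nonlocal, so Floquet theory does not locate its spectrum.

We remove the smallness assumption entirely. Call $\phi$ \emph{single-lobe} if it is positive, even, nonconstant, and nonincreasing on $(0,\pi)$. Let $\nu>0$ and $c>-\nu$; these are exactly the speeds for which the energy in the moving frame is bounded below at fixed $\int|u|^2$ and $\int v$. We prove the following (Corollary \ref{sbowaves}, Theorems \ref{stab} and \ref{mini}).
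\begin{itemize}
\item A single-lobe profile of mass $M=\int\phi^2$ exists if and only if $M>\pi(c+\nu)$. It is unique and nondegenerate, and depends analytically on $M$.
\item Up to symmetries, this wave is the only local minimizer of the energy at mass $M$. For $M\le\pi(c+\nu)$ the constant profile plays this role.
\item All these waves are orbitally stable in $H^1\times H^{1/2}$.
\end{itemize}
We do not treat profiles with a nonconstant phase, or perturbations of a longer period.

Eliminating $\psi$ from \eqref{prof} gives the Hartree equation
\begin{equation}\label{H}
-\phi''+\sigma\phi=(W*\phi^2)\phi ,
\end{equation}
and we prove uniqueness and nondegeneracy for \eqref{H} with an \emph{arbitrary} symmetric decreasing kernel (Theorem \ref{hartree}). In Euclidean space such results go back to Lieb \cite{Li} and Lenzmann \cite{Le} for the Newton kernel, and Fr\"ohlich and Lenzmann \cite[Problem 3]{FrL} asked for uniqueness for a general class of kernels. Riesz kernels were treated recently by Fan, Li and Zhang \cite{FLZ} and by Xia, Zhang and Zhang \cite{XZZ}. Both proofs use a scaling identity, which has no counterpart on the circle. Moreover the wave degenerates to a constant at the threshold mass, so there is little room in the estimates.

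The central new fact is the following inequality for the linearization $\mathcal L_+$ of \eqref{H} at any single-lobe solution. If $h$ is even and $\int\phi h=0$, then
\begin{equation}\label{key}
\langle\mathcal L_+h,h\rangle\ \ge\ \int_{-\pi}^{\pi}\frac{\phi'(x)^2}{\phi(x)^4\sin^2x}\Big(\int_0^x\phi h\,dy\Big)^2dx .
\end{equation}
It supplies at once the spectral information and the slope condition required by the stability method of Weinstein \cite{We}. To prove it, we put $U=\int_0^x\phi h$ and form the complex function $A=U'-(\cot x-i)U$. We bound the nonlocal term by a local expression in $|A|$, and then eliminate the kernel by means of the equation. What remains is a sum of squares.

The choice of $A$ was suggested by the height-function interpolation of Delgadino, Yan and Yao \cite{DYY} for aggregation-diffusion equations, whose second variation on the line involves $U'-U/x$. The reduction to kernels that are indicator functions also appears in their work. The passage from nondegeneracy to uniqueness by continuation follows Frank and Lenzmann \cite{FL}, and the symmetry of local minimizers adapts an argument of Pacella and Weth \cite{PW}.

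The paper is arranged as follows. Section 2 fixes the notation and the moving frame, and Section 3 deals with the Cauchy problem. In Section 4 we prove \eqref{key} and classify the single-lobe waves. Section 5 identifies them with the local minimizers and establishes their stability.

\section{Notation}

We write $\T=\R/2\pi\Z$ and $\langle f,g\rangle=\Re\int_\T f\bar g$. The norms of $L^2(\T)$ and $H^s(\T)$ are $\|\cdot\|$ and $\|\cdot\|_s$, and $[f]$ is the mean of $f$. The energy space is $X=H^1(\T;\mathbb C)\times H^{1/2}(\T;\R)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$.

Fix $\nu>0$ and $c>-\nu$, and let $\mathcal K=c+\nu D$. On functions of mean zero, $\langle\mathcal Kv,v\rangle\sim\|v\|_{1/2}^2$. Substitute
$$u(x,t)=e^{i(cx/2-c^2t/4)}\tilde u(x-ct,t),\qquad v(x,t)=\tilde v(x-ct,t)$$
in \eqref{sbo}--\eqref{norm} and drop the tildes. We obtain
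\begin{equation}\label{mov}
iu_t+u_{xx}=vu,\qquad v_t=\partial_x(\mathcal Kv+|u|^2),
\end{equation}
which we study on $\T$. The waves \eqref{tw} become $(e^{i\sigma t}\phi,\psi)$. When $c\in2\Z$, which includes $c=0$ and the speeds of \cite{AMP}, system \eqref{mov} is equivalent to the periodic problem for \eqref{sbo}. For other $c$ it describes the solutions with $u(x+2\pi)=e^{i\pi c}u(x)$, which is the boundary condition satisfied by \eqref{tw}. The energy of \eqref{mov} is
$$
\mathcal E(u,v)=\|u_x\|^2+\langle v,|u|^2\rangle+\tfrac12\langle\mathcal Kv,v\rangle .
$$

In Sections 4 and 5 we consider kernels with the following property:
\begin{equation}\label{W}
W\in L^1(\T)\text{ is even, bounded below, nonconstant, and nonincreasing on }(0,\pi).
\end{equation}
For such a kernel there are radii $r(s)\in[0,\pi]$ with
\begin{equation}\label{cake}
W=\inf W+\int_0^\infty\mathbf 1_{[-r(s),r(s)]}\,ds\quad\text{a.e.}
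\end{equation}
Put $\widehat W_k=\int_\T W\cos kx\,dx$. Since $|\sin kr|\le k\sin r$ on $[0,\pi]$, formula \eqref{cake} gives $\widehat W_1>0$ and $|\widehat W_k|\le\widehat W_1$ for $k\ge1$. If $w$ is odd, then
\begin{equation}\label{J}
W*w(x)=\int_0^\pi J(x,y)w(y)\,dy,\qquad J(x,y)=W(x-y)-W(x+y),
\end{equation}
and $J$ is symmetric and nonnegative on $(0,\pi)^2$.

The kernel of the SBO system is
\begin{equation}\label{Wsbo}
W(x)=\frac1\pi\sum_{k\ge1}\frac{\cos kx}{c+\nu k}=\frac1\pi\int_0^\infty e^{-cs}\sum_{k\ge1}e^{-\nu ks}\cos kx\,ds .
\end{equation}
It inverts $\mathcal K$ on functions of mean zero and annihilates constants. The inner sum is half a Poisson kernel minus $1/2$. Thus it decreases on $(0,\pi)$, has mean zero, and is at least $-e^{-\nu s}$. As $c+\nu>0$, it follows that \eqref{Wsbo} satisfies \eqref{W}.

\section{Global Well-Posedness in the Energy Space}

The aim of this section is the following theorem.

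\begin{thm}\label{gwp}
Let $\nu>0$ and $c>-\nu$. For every $(u_0,v_0)\in X$, system \eqref{mov} has exactly one distributional solution in $L^\infty_{loc}(\R;X)$ with these data. It belongs to $C(\R;X)$ and conserves $\|u\|$, $[v]$ and $\mathcal E$. For every $T>0$ the solution map is continuous from $X$ to $C([-T,T];X)$.
\end{thm}

A solution in $L^\infty_{loc}(\R;X)$ has its time derivative in $L^\infty_{loc}(\R;H^{-1}\times H^{-3/2})$. It is therefore weakly continuous in $X$, and its initial value makes sense. The main point is uniqueness. We combine a normal form correction of the energy with a logarithmic argument of the type introduced by Yudovich \cite{Yu}.

\begin{prop}\label{uniq}
Two solutions in $L^\infty([-T,T];X)$ with the same initial data coincide.
\end{prop}

\begin{pf}
Let $(z,\eta)$ be the difference of the solutions $(u^1,v^1)$ and $(u^2,v^2)$, and let $(u,v)$ be their average. Then
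$$
iz_t+z_{xx}=vz+u\eta,\qquad \eta_t=\partial_x\big(\mathcal K\eta+2\Re(\bar uz)\big),\qquad iu_t+u_{xx}=G,
$$
where $G=(u^1v^1+u^2v^2)/2$ is bounded in $L^2$. In this proof subscripts $n,m,k$ denote Fourier coefficients, $\|z\|_{\ell^1}=\sum|z_n|$, and constants depend on the bounds of the two solutions in $X$. The coefficients are Lipschitz in time. All series below converge absolutely with uniform bounds, so the computations can be made on finite sums before passing to the limit.

Let $Y_0=\sum|n||z_n|^2+\frac12\sum|\eta_k|^2$. The equations give
\begin{align*}
\frac d{dt}\sum|n||z_n|^2&=2\Im\sum|n|\bar z_n(vz+u\eta)_n,\\
\frac d{dt}\,\frac12\sum|\eta_k|^2&=2\Re[\eta\bar u_xz]+2\Im\sum n\bar z_n(u\eta)_n .
\end{align*}
Adding, we find
\begin{equation}\label{Y0}
Y_0'=2\Im\sum|n|\bar z_n(vz)_n+2\Re[\eta\bar u_xz]+4\Im\sum_{n\ge1,\ m\in\Z}n\bar z_nu_m\eta_{n-m}.
\end{equation}
Since $v$ is real, the first term equals $-i\sum(|n|-|m|)\bar z_nv_{n-m}z_m$. We have $\big||n|-|m|\big|\le|n-m|^{1/2}(|n|^{1/2}+|m|^{1/2})$, so this term is $O(\|z\|_{1/2}\|z\|_{\ell^1})$. The second term is $O(\|\eta\|\|z\|_{\ell^1})$. The same bound holds for the part $|m|>n/2$ of the third, because $u$ is bounded in $H^1$.

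There remains the set $\Lambda=\{(n,m):n\ge1,\ |m|\le n/2\}$. On it $k=n-m$ satisfies $1\le k\le3n/2$, and hence
$$
\Omega:=n^2-m^2+k(c+\nu k)\ge\tfrac34n^2 .
$$
Define $Y_1=4\Re\sum_\Lambda n\Omega^{-1}\bar z_nu_m\eta_k$, so that $|Y_1|\lesssim\|z\|\|\eta\|$. The linear terms of the equations contribute $i\Omega\bar z_nu_m\eta_k$ to the derivative of $\bar z_nu_m\eta_k$. Their contribution to $Y_1'$ therefore cancels the sum over $\Lambda$ in \eqref{Y0}. The other terms of $Y_1'$ are bounded by a constant times
$$
\sum_\Lambda\frac1n\Big(|(vz+u\eta)_n||u_m||\eta_k|+|z_n||G_m||\eta_k|+k|z_n||u_m||(\Re\bar uz)_k|\Big)\lesssim\|z\|_{1/2}^2+\|\eta\|^2 .
$$
Here we used $\|u\|_{\ell^1}\lesssim1$, $H^{1/2}\subset L^4$ and $\sum_{n\ge1}|z_n|/n\lesssim\|z\|$. Also $|\frac d{dt}\|z\|^2|\lesssim\|z\|\|\eta\|$.

For $C_0$ large, $Y=Y_0+Y_1+C_0\|z\|^2$ is comparable to $\|z\|_{1/2}^2+\|\eta\|^2$, and we have shown that $|Y'|\lesssim Y+Y^{1/2}\|z\|_{\ell^1}$. For $N\ge e$,
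$$\|z\|_{\ell^1}\lesssim(\log N)^{1/2}\|z\|_{1/2}+N^{-1/2}\|z\|_1 .$$
Taking $N=e+1/Y$ gives $|Y'|\lesssim Y\log^{1/2}(e+1/Y)$. As $Y(0)=0$, Osgood's lemma yields $Y\equiv0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{gwp}]
Since $|\langle v,|u|^2\rangle|\lesssim\|v\|\|u\|^{3/2}\|u\|_1^{1/2}$, bounds on $\|u\|$, $|[v]|$ and $\mathcal E$ give a bound in $X$. Moreover, $\mathcal E$ is the square of an equivalent Hilbert norm on $X$ plus a weakly sequentially continuous functional. So it is weakly lower semicontinuous, and weak convergence together with convergence of $\mathcal E$ implies strong convergence.

Project the data and both equations onto the frequencies $|k|\le N$. The resulting ordinary differential system conserves $\|u\|$, $[v]$ and $\mathcal E$. By the Arzel\`a-Ascoli theorem, a subsequence of its solutions converges in $C_{loc}(\R;H^{3/4}\times L^2)$, and weakly in $X$ at each time. The limit solves \eqref{mov}, conserves $\|u\|$ and $[v]$, and satisfies $\mathcal E(t)\le\mathcal E(0)$. Starting the construction at time $t$ and using Proposition \ref{uniq} gives the opposite inequality. Hence $\mathcal E$ is conserved and the solution is strongly continuous.

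Finally, let the data of solutions $(u^j,v^j)$ converge in $X$ to those of $(u,v)$, and let $t_j\to t$. The same compactness argument and uniqueness give $(u^j,v^j)(t_j)\rightharpoonup(u,v)(t)$. The energies converge, so the convergence is strong. This proves continuous dependence.
\end{pf}

\section{Existence and Uniqueness of Periodic Traveling-Wave Solutions}

In this section $W$ satisfies \eqref{W}, and functions are real unless stated otherwise. Every $H^1$ solution of \eqref{H} is smooth. Given one, we write $\rho=\phi^2$, $V=W*\rho$, and
$$
\mathcal L_-=-\partial_x^2+\sigma-V,\qquad \mathcal L_+h=\mathcal L_-h-2\phi\,W*(\phi h).
$$
Then $\mathcal L_-\phi=0$ and $\mathcal L_+\phi'=0$.

\begin{thm}\label{hartree}
Let $W$ satisfy \eqref{W}, and let $M_*=\pi/\widehat W_1$.
\begin{itemize}
\item[(1)] Equation \eqref{H} has a single-lobe solution $(\phi,\sigma)$ with $\|\phi\|^2=M$ if and only if $M>M_*$. This solution $(\phi_M,\sigma_M)\in H^3\times\R$ is unique and real-analytic in $M$. As $M\downarrow M_*$, $\phi_M$ tends to a constant.
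\item[(2)] At $\phi=\phi_M$, we have $\langle\mathcal L_+h,h\rangle>0$ for every nonzero $h\in H^1$ orthogonal to $\phi$ and $\phi'$.
\item[(3)] If $\widehat W_0>0$ and all $\widehat W_k\ge0$, then $d\sigma_M/dM>0$, and the range of $\sigma_M$ is $(\widehat W_0/(2\widehat W_1),\infty)$.
\end{itemize}
\end{thm}

\subsection{The linearized operator}

Odd functions are handled by the usual Perron-Frobenius argument.

\begin{lem}\label{PF}
Let $p$ and $b>0$ be smooth and even, and let $Tw=-w''+pw-2b\,W*(bw)$ act on odd functions. The lowest eigenvalue of $T$ is simple, with an eigenfunction positive on $(0,\pi)$. Every odd eigenfunction $w$ that is nonnegative on $(0,\pi)$ belongs to this eigenvalue, is positive on $(0,\pi)$, and satisfies $w'(0)>0>w'(\pi)$.
\end{lem}

\begin{pf}
By \eqref{J}, a nonnegative eigenfunction with eigenvalue $\lambda$ satisfies $-w''+(p-\lambda)w\ge0$ on $(0,\pi)$. The strong maximum principle and Hopf's lemma give the strict inequalities. Again by \eqref{J}, replacing $w$ by $|w|$ on $(0,\pi)$ does not increase $\langle Tw,w\rangle$. Hence no eigenfunction of the lowest eigenvalue vanishes in $(0,\pi)$. The remaining claims follow from orthogonality.
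\end{pf}

For a single-lobe solution, the lemma applies to $T=\mathcal L_+$ and $w=-\phi'$. It shows that
\begin{equation}\label{strict}
\phi'<0\ \text{ on }(0,\pi),\qquad \phi''(0)<0<\phi''(\pi),
\end{equation}
and that $\mathcal L_+$ is positive on odd functions orthogonal to $\phi'$. For even functions we shall prove the following.

\begin{prop}\label{keyprop}
Let $\phi$ be a single-lobe solution of \eqref{H}. Then \eqref{key} holds for every even $h\in H^1$ with $\langle h,\phi\rangle=0$.
\end{prop}

The proof uses two lemmas. Let $f$ be smooth and even with $[f]=0$, so that $U=\int_0^xf$ is odd and periodic. On $(0,\pi)$ define
\begin{equation}\label{defA}
\tau=\cot x-i,\qquad A=f-\tau U .
\end{equation}
Note that $|\tau|^2=\sin^{-2}x=-\tau'$. The function $A$ is smooth on $[0,\pi]$ and vanishes at both endpoints.

\begin{lem}\label{inter}
With $J$ as in \eqref{J},
$$\int_0^\pi f\,(W*f)\,dx\le\int_0^\pi\!\!\int_0^\pi J(x,y)\,|A(x)|\,|A(y)|\,dx\,dy .$$
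\end{lem}

\begin{pf}
Both sides are linear in $W$ and vanish for constant $W$. By \eqref{cake} we may assume that $W=\mathbf 1_{[-r,r]}$ with $0<r<\pi$. Then $J$ is the indicator function of the set where $\cos(x+y)<\cos r<\cos(x-y)$. On this set
$$
\Gamma(x,y):=\frac{\cos r-\cos x\cos y}{\sin x\sin y}\quad\text{satisfies}\quad|\Gamma|\le1 .
$$
For smooth odd periodic functions put $RU=U'-U\cot x$. Then $A=RU+iU$, and an integration by parts gives
\begin{equation}\label{iso}
\int_0^\pi U'\tilde U'\,dx=\int_0^\pi RU\,R\tilde U+U\tilde U\,dx .
\end{equation}
The function $\zeta=U/\sin x$ is smooth, even and periodic, and $RU=\zeta'\sin x$. We apply \eqref{J} to the odd function $y\mapsto(\cos r-\cos x\cos y)\zeta'(y)$ and integrate by parts. At $y=x\pm r$ we have $\cos r-\cos x\cos y=\sin x\sin y$. Therefore
\begin{align*}
\int_0^\pi J(x,y)\Gamma(x,y)RU(y)\,dy&=\frac1{\sin x}\int_{x-r}^{x+r}(\cos r-\cos x\cos y)\zeta'(y)\,dy\\
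&=U(x+r)-U(x-r)-\cot x\int_{x-r}^{x+r}U\,dy=R(W*U)(x).
\end{align*}
Taking $\tilde U=W*U$ in \eqref{iso}, we obtain
$$
\int_0^\pi f\,(W*f)\,dx=\int_0^\pi\!\!\int_0^\pi J(x,y)\big(\Gamma(x,y)RU(x)RU(y)+U(x)U(y)\big)\,dx\,dy .
$$
Where $J\neq0$, the bracket is at most $|A(x)||A(y)|$ by the Cauchy-Schwarz inequality in $\R^2$.
\end{pf}

\noindent\textbf{Remark 4.1.} The number $\Gamma$ is the cosine of an angle of the spherical triangle with sides $x,y,r$. Indeed, $\zeta$ can be viewed as a radial function on $S^3$, and $|A|^2=(|\nabla\zeta|^2+\zeta^2)\sin^2x$. The last identity says that radial convolution on $S^3$ commutes with the invariant vector fields.

\medskip
The second lemma is an exact identity in which the kernel does not appear.

\begin{lem}\label{sos}
Let $\phi$ be smooth, positive and even, and let it satisfy \eqref{strict}. Put
$$
\rho=\phi^2,\qquad n=-\rho',\qquad \mu=\frac n\rho,\qquad a=\frac An,\qquad \frac A\rho=P+iQ,
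$$
with $P,Q$ real. Then
\begin{multline}\label{sosid}
\int_0^\pi\rho\Big|\Big(\frac f\rho\Big)'\Big|^2-2\Big(\frac{\phi''}\phi\Big)'\frac{|A|^2}n\,dx\\
=\int_0^\pi\rho\mu^2\Big|a'+\frac{\tau Q}2\Big|^2+2\rho|\tau|^2\Big(P+\frac{\mu Q}2\Big)^2+\frac14\rho\mu^2|\tau|^2Q^2\,dx .
\end{multline}
\end{lem}

\begin{pf}
Let $B=P+iQ=\mu a$ and $Z=\tau Q$. Since $Q=U/\rho$, we have $f/\rho=B+Z$. By \eqref{strict}, $a$ and $Z$ are smooth on $[0,\pi]$. From $\tau'=-|\tau|^2$ we get $(\tau U)'=\tau(f-\bar\tau U)=\tau\bar A$. Together with $\rho'=-\mu\rho$, this gives
$$
(\rho Z)'=\rho\tau\bar B,\qquad Z'=\tau\bar B+\mu Z=\tau(\bar B+\mu Q).
$$
Consequently
\begin{equation}\label{four}
\rho|(f/\rho)'|^2=\rho|B'|^2+\Re(2\rho\bar\tau BB')+\Re(2\rho\mu B'\bar Z)+\rho|Z'|^2 .
\end{equation}
As $\phi''/\phi=\mu^2/4-\mu'/2$, we have $(\rho\mu')'=-2\rho(\phi''/\phi)'$. Also $2\mu B'=(\mu B)'+\mu^2a'$. With these relations the four terms become
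\begin{align*}
\rho|B'|^2&=(\rho\mu\mu'|a|^2)'+\rho\mu^2|a'|^2+2(\phi''/\phi)'|A|^2/n,\\
2\rho\bar\tau BB'&=(\rho\bar\tau B^2)'+\rho\mu\bar\tau B^2+\rho|\tau|^2B^2,\\
2\rho\mu B'\bar Z&=(\rho\mu B\bar Z)'-\rho\mu\bar\tau B^2+\rho\mu^2a'\bar Z,\\
\rho|Z'|^2&=\rho|\tau|^2(|B|^2+2\mu PQ+\mu^2Q^2).
\end{align*}
The three exact derivatives integrate to zero, because $\mu$ and $B$ vanish at the endpoints and $\tau B$ is bounded. The terms $\rho\mu\bar\tau B^2$ cancel, and $\Re B^2+|B|^2=2P^2$. By \eqref{four}, the left side of \eqref{sosid} is therefore
$$
\int_0^\pi\rho\mu^2\big(|a'|^2+\Re(a'\bar Z)\big)+\rho|\tau|^2\big(2P^2+2\mu PQ+\mu^2Q^2\big)\,dx .
$$
Completing the two squares gives the right side.
\end{pf}

\begin{pf}[Proof of Proposition \ref{keyprop}]
Since $\phi'/\sin x$ is bounded, both sides of \eqref{key} are continuous on $H^1$. So we may take $h$ smooth. Put $f=\phi h$. Using $\mathcal L_-\phi=0$ and evenness, we have
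$$
\tfrac12\langle\mathcal L_+h,h\rangle=\int_0^\pi\rho|(f/\rho)'|^2\,dx-2\int_0^\pi f\,(W*f)\,dx .
$$
Equation \eqref{H} reads $\phi''/\phi=\sigma-V$. Differentiating it and using \eqref{J}, we get
$$
(\phi''/\phi)'(x)=W*n(x)=\int_0^\pi J(x,y)n(y)\,dy .
$$
Now insert in Lemma \ref{inter} the bound
$$2|A(x)||A(y)|\le|A(x)|^2\,\frac{n(y)}{n(x)}+|A(y)|^2\,\frac{n(x)}{n(y)} .$$
As $J$ is symmetric and nonnegative, we find
$$\int_0^\pi f\,(W*f)\,dx\le\int_0^\pi\Big(\frac{\phi''}\phi\Big)'\frac{|A|^2}n\,dx .$$
Thus $\frac12\langle\mathcal L_+h,h\rangle$ is at least the left side of \eqref{sosid}. Keep only the last term on the right side of \eqref{sosid}. It equals $\phi'^2U^2/(\phi^4\sin^2x)$, and \eqref{key} follows.
\end{pf}

\subsection{The global branch}

Let $H^s_e$ be the even functions in $H^s$. Let $\mathcal S\subset H^3_e\times\R$ be the set of single-lobe solutions $(\phi,\sigma)$ of \eqref{H}.

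\begin{lem}\label{loc}
The mass $\|\phi\|^2$ is a local homeomorphism from $\mathcal S$ to $(0,\infty)$, with real-analytic local inverses.
\end{lem}

\begin{pf}
Consider the polynomial map $(\phi,\sigma)\mapsto(-\phi''+\sigma\phi-V\phi,\|\phi\|^2)$ from $H^3_e\times\R$ to $H^1_e\times\R$. Its derivative $(h,s)\mapsto(\mathcal L_+h+s\phi,2\langle\phi,h\rangle)$ is Fredholm of index zero. At a point of $\mathcal S$, an element of the kernel satisfies $\langle h,\phi\rangle=\langle\mathcal L_+h,h\rangle=0$. Then $h=0$ by \eqref{key}, and so $s=0$. Hence the inverse function theorem applies. Nearby solutions are single-lobe, because positivity and \eqref{strict} are open conditions among even $C^2$ functions.
\end{pf}

\begin{lem}\label{comp}
Let $(\phi_j,\sigma_j)\in\mathcal S$ and $\|\phi_j\|^2\to M\in[0,\infty)$. Then a subsequence converges in $H^3\times\R$. Either its limit lies in $\mathcal S$, or the limit profile is constant and $M=M_*$.
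\end{lem}

\begin{pf}
Let $(\phi,\sigma)\in\mathcal S$. Dividing \eqref{H} by $\phi$ and integrating gives $\sigma\ge[V]$. Evaluating \eqref{H} at $x=0$ gives $\sigma\le V(0)$. Thus
\begin{equation}\label{sig}
[V]\le\sigma\le\max V,
\end{equation}
and
$$
\|\phi'\|^2=\langle V-\sigma,\rho\rangle\le\langle V-[V],\rho\rangle\le\widehat W_1\|\rho\|^2\lesssim\|\phi\|^3\|\phi\|_1 .
$$
So $\phi_j$ is bounded in $H^1$ and $\sigma_j$ is bounded. By the equation, $\phi_j$ is bounded in $H^4$, and a subsequence converges in $H^3\times\R$. The limit is a nonnegative even solution, nonincreasing on $(0,\pi)$. If it is not constant, it is positive by uniqueness for linear ordinary differential equations, and so it lies in $\mathcal S$.

Suppose that the limit is a constant $\lambda\ge0$. By \eqref{sig}, $\sigma_j-V_j\to0$ uniformly. The functions $w_j=-\phi_j'/\|\phi_j'\|$ solve the linearized equations, so they are bounded in $H^2$. A subsequence converges to an odd function $w\ne0$ with $w\ge0$ on $(0,\pi)$ and $-w''=2\lambda^2W*w$. Pairing with $\sin x$ yields $2\lambda^2\widehat W_1=1$. Hence $M=2\pi\lambda^2=M_*$.
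\end{pf}

\begin{pf}[Proof of Theorem \ref{hartree}]
\emph{Part (1).} Let $N(M)$ be the number of elements of $\mathcal S$ of mass $M$. By Lemmas \ref{loc} and \ref{comp}, $N$ is finite and constant on each of the intervals $(0,M_*)$ and $(M_*,\infty)$. Lemma \ref{comp} with $M=0$ shows that $N$ vanishes on the first. Then $N(M_*)=0$ by Lemma \ref{loc}. Hence, by Lemma \ref{comp}, all elements of $\mathcal S$ tend to the constant $\lambda_*=(2\widehat W_1)^{-1/2}$ as their mass decreases to $M_*$.

Near this constant write $\phi=\lambda+\chi$ with $[\chi]=0$. The mean of \eqref{H} gives $\sigma=[V\phi]/\lambda$. What remains is a smooth equation $\mathcal F(\lambda,\chi)=0$ between the mean-zero subspaces of $H^3_e$ and $H^1_e$, with
$$\mathcal F(\lambda,0)=0,\qquad \partial_\chi\mathcal F(\lambda,0)\cos kx=(k^2-2\lambda^2\widehat W_k)\cos kx .$$
Since $|\widehat W_k|\le\widehat W_1$, only the eigenvalue with $k=1$ vanishes at $\lambda_*$, and it crosses zero transversally. By the Crandall-Rabinowitz theorem \cite[Theorem 1.7]{CR}, the nonconstant even solutions near $\lambda_*$ form one continuous injective curve
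$$
\phi^s=\lambda(s)+s(\cos x+o(1))\quad\text{in }H^3,\qquad 0<|s|<s_0,\qquad\lambda(0)=\lambda_* .
$$
For $s_0$ small, $\phi^s$ is single-lobe exactly when $s>0$. The function $s\mapsto\|\phi^s\|^2$ on $(0,s_0)$ exceeds $M_*$ and tends to $M_*$ as $s\downarrow0$. It is locally injective by Lemma \ref{loc}, hence strictly increasing. So $N(M)=1$ for $M$ slightly larger than $M_*$, and therefore for all $M>M_*$. Analyticity follows from Lemma \ref{loc}.

\emph{Part (2).} The operator $\mathcal L_+$ preserves parity. Apply Lemma \ref{PF} to the odd part of $h$ and Proposition \ref{keyprop} to the even part.

\emph{Part (3).} Let a dot denote $d/dM$. Then $\mathcal L_+\dot\phi=-\dot\sigma\phi$ and $2\langle\phi,\dot\phi\rangle=1$. The function $h=\phi-2M\dot\phi$ is even and orthogonal to $\phi$, so $\langle\mathcal L_+\dot\phi,h\rangle=0$. Using \eqref{key}, we obtain
$$
0>-2\langle W*\rho,\rho\rangle=\langle\mathcal L_+\phi,\phi\rangle=-2M^2\dot\sigma+\langle\mathcal L_+h,h\rangle\ge-2M^2\dot\sigma .
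$$
Thus $\dot\sigma>0$. By \eqref{sig}, $\sigma_M\to\widehat W_0\lambda_*^2$ as $M\downarrow M_*$, and $\sigma_M\ge\widehat W_0M/(2\pi)\to\infty$ as $M\to\infty$.
\end{pf}

We now return to the SBO system.

\begin{cor}\label{sbowaves}
Let $\nu>0$ and $c>-\nu$, and let $W$ be the kernel \eqref{Wsbo}. The solutions of \eqref{prof} with $\phi$ single-lobe are exactly
\begin{equation}\label{list}
\phi=\phi_M,\qquad\psi=b-W*\phi_M^2,\qquad\sigma=\sigma_M-b,\qquad M>\pi(c+\nu),\quad b\in\R .
\end{equation}
Suppose that $c>0$ and that the constant in \eqref{prof} is zero. Then there is exactly one such solution for each $\sigma>(c+\nu)/(2c)$, there is none for other $\sigma$, and $\frac d{d\sigma}\int\phi^2>0$.
\end{cor}

\begin{pf}
The second equation of \eqref{prof} says that $\psi=b-W*\phi^2$ with $b=[\psi]$. The first then becomes \eqref{H} with $\sigma+b$ in place of $\sigma$. Apply Theorem \ref{hartree}(1), with $\widehat W_1=1/(c+\nu)$. When $c>0$ and the constant is zero, $\psi=-(W+\frac1{2\pi c})*\phi^2$. Part (3) applies to this kernel, whose zeroth coefficient is $1/c$.
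\end{pf}

\noindent\textbf{Remark 4.2.} In the original units the speed condition is $c>-2\pi|\gamma|/L$, and the two thresholds are
$$
M>\frac{2\pi^2}{\alpha\beta L}\Big(c+\frac{2\pi|\gamma|}L\Big),\qquad \sigma>\frac{2\pi^2}{L^2}\Big(1+\frac{2\pi|\gamma|}{cL}\Big).
$$
At $\gamma=0$ the second is the condition $\sigma>2\pi^2/L^2$ of \cite{AMP}. The stable waves of \cite{AMP} are even and $C^2$-close to dnoidal waves, so they belong to the family \eqref{list}.

\medskip
\noindent\textbf{Remark 4.3.} The periodic heat kernel decreases on $(0,\pi)$. By superposition, \eqref{W} holds for the multipliers $(1+|k|^s)^{-1}$ with $0<s\le2$, and for the periodic Riesz multipliers $|k|^{-s}\mathbf 1_{k\neq0}$ with $s>0$. Theorem \ref{hartree} and Theorem \ref{mini} below apply to all of them.

\section{Stability of Periodic Traveling-Wave Solutions}

For $0<M\le M_*$ we set $\phi_M=(M/2\pi)^{1/2}$. Given a pair $(\phi,\psi)$, we measure the distance to its orbit by
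$$
d(u,v)=\inf_{\theta,\xi\in\R}\big\|(u,v)-(e^{i\theta}\phi(\cdot-\xi),\psi(\cdot-\xi))\big\|_X .
$$
The orbit is \emph{stable} if for each $\epsilon>0$ there is $\delta>0$ such that $d(u_0,v_0)<\delta$ implies $d(u(t),v(t))<\epsilon$ for all $t\in\R$. Here $(u,v)$ is the solution given by Theorem \ref{gwp}.

\begin{thm}\label{stab}
Let $\nu>0$, $c>-\nu$, $M>0$ and $b\in\R$, and let $W$ be the kernel \eqref{Wsbo}. Then the orbit of $(\phi_M,b-W*\phi_M^2)$ is stable. If $M>M_*=\pi(c+\nu)$, there are $\delta,C>0$ such that
\begin{equation}\label{lip}
\sup_{t\in\R}d(u(t),v(t))\le C\,d(u_0,v_0)\qquad\text{whenever }d(u_0,v_0)<\delta .
\end{equation}
In particular, every traveling wave \eqref{tw} with $c>-\nu$ and a single-lobe profile is stable.
\end{thm}

When $[v]=0$, completing the square gives
\begin{equation}\label{split}
\mathcal E(u,v)=\mathcal I(u)+\tfrac12\|\mathcal K^{1/2}(v+W*|u|^2)\|^2,\qquad \mathcal I(u):=\|u_x\|^2-\tfrac12\langle W*|u|^2,|u|^2\rangle .
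\end{equation}
We therefore study $\mathcal I$ on the sphere $\Sigma_M=\{u\in H^1(\T;\mathbb C):\|u\|^2=M\}$. Let $\mathcal O_M=\{e^{i\theta}\phi_M(\cdot-\xi):\theta,\xi\in\R\}$.

\begin{thm}\label{mini}
Let $W$ satisfy \eqref{W}, with $\widehat W_k>0$ for all $k\ge1$. For every $M>0$, the set of local minimizers of $\mathcal I$ on $\Sigma_M$ is $\mathcal O_M$, and all of them are global minimizers.
\end{thm}

\begin{pf}
Let $u$ be a local minimizer. There is $\sigma\in\R$ such that $H=-\partial_x^2+\sigma-W*|u|^2$ annihilates $u$. The second-order condition is
\begin{equation}\label{second}
\langle Hh,h\rangle\ge2\langle W*\Re(\bar uh),\Re(\bar uh)\rangle\qquad\text{whenever }\langle u,h\rangle=0 .
\end{equation}
The right side is nonnegative, since $\Re(\bar uh)$ has mean zero. Hence $H\ge0$, and $u$ is its ground state. After a phase rotation, $u=\phi>0$. Then \eqref{second} says that $\mathcal L_+\ge0$ on $\phi^\perp$.

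For $\xi\in\R$ let $\phi_\xi^\pm$ and $V_\xi^\pm$ be the even and odd parts of $\phi(\cdot+\xi)$ and $V(\cdot+\xi)$. On odd functions define
$$
T_\xi w=-w''+(\sigma-V_\xi^+)w-2\phi_\xi^+\,W*(\phi_\xi^+w).
$$
Since $V_\xi^-=2W*(\phi_\xi^+\phi_\xi^-)$, the odd part of the translated equation \eqref{H} is $T_\xi\phi_\xi^-=0$. Let $\lambda_\xi$ be the lowest eigenvalue of $T_\xi$. Let $w_\xi$ be its normalized eigenfunction that is positive on $(0,\pi)$, given by Lemma \ref{PF}. By simplicity, $w_\xi$ is continuous in $\xi$, and $w_{\xi+\pi}=-w_\xi(\cdot+\pi)$. So the continuous function $\xi\mapsto\langle\phi(\cdot+\xi),w_\xi\rangle$ changes sign under $\xi\mapsto\xi+\pi$, and it has a zero. By translation we may assume that this zero is $\xi=0$.

Now $w_0\perp\phi$, so the even function $\phi_0^-w_0$ has mean zero. By parity,
$$
0\le\langle\mathcal L_+w_0,w_0\rangle=\lambda_0-2\langle W*(\phi_0^-w_0),\phi_0^-w_0\rangle .
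$$
If $\phi_0^-\not\equiv0$, then $\lambda_0\le0$ and the last pairing is positive, which is impossible. Thus $\phi$ is even, $T_0$ is the restriction of $\mathcal L_+$ to odd functions, and $\lambda_0\ge0$. As $T_0\phi'=0$, the derivative $\phi'$ is a multiple of $w_0$. So either $\phi$ is constant, or one of $\phi$ and $\phi(\cdot+\pi)$ is single-lobe.

For $M\le M_*$ there is no single-lobe solution. For $M>M_*$ the constant is not a local minimizer, since $\mathcal L_+\cos x=(1-M/M_*)\cos x$ there. In both cases $u\in\mathcal O_M$ by Theorem \ref{hartree}. Finally, $\mathcal I(u)\ge\|u_x\|^2-C\|u\|^3\|u\|_1$, and $H^1$ embeds compactly in $L^4$, so a global minimizer exists. It lies in $\mathcal O_M$, on which $\mathcal I$ is constant.
\end{pf}

\begin{lem}\label{coer}
Let $M$ range over a compact subset of $(M_*,\infty)$. For $u\in\Sigma_M$ close enough to $\mathcal O_M$,
$$\mathcal I(u)-\mathcal I(\phi_M)\sim\operatorname{dist}_{H^1}(u,\mathcal O_M)^2,$$
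with uniform constants.
\end{lem}

\begin{pf}
Write $\phi=\phi_M$. The orbit is a smoothly embedded two-torus in both $L^2$ and $H^1$, so these two norms are comparable on differences of its points. Hence a point of $\mathcal O_M$ nearest to $u$ in $L^2$ realizes the $H^1$ distance up to a constant factor. By symmetry we may assume that this point is $\phi$. Write $u-\phi=h=p+iq$ with $p,q$ real. Minimality and the mass constraint give
$$
\langle p,\phi'\rangle=\langle q,\phi\rangle=0,\qquad\langle p,\phi\rangle=-\tfrac12\|h\|^2 .
$$
Expanding $\mathcal I+\sigma_M\|\cdot\|^2$ at its critical point $\phi$, we find
$$
\mathcal I(u)-\mathcal I(\phi)=\langle\mathcal L_+p,p\rangle+\langle\mathcal L_-q,q\rangle+O(\|h\|_1^3).
$$
The operator $\mathcal L_-$ is positive on $\phi^\perp$, because $\phi>0$. The operator $\mathcal L_+$ is positive on $\{\phi,\phi'\}^\perp$ by Theorem \ref{hartree}(2). Both are bounded perturbations of $-\partial_x^2$, so by compactness they are coercive in $H^1$ on these subspaces. The constants are locally uniform by continuity in $M$. The component of $p$ along $\phi$ contributes only $O(\|h\|_1^3)$, and the lemma follows.
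\end{pf}

\begin{pf}[Proof of Theorem \ref{stab}]
For any real $b$, the map $(u,v)\mapsto(e^{ibt}u,v-b)$ takes solutions of \eqref{mov} to solutions. So we may assume that $b=0$. Put $d_0=d(u_0,v_0)$. Then $|[v_0]|\lesssim d_0$. Applying the same map with $[v_0]$ in place of $b$ changes $d$ by $O(d_0)$, uniformly in time. So we may also assume that $[v]=0$.

\emph{Case $M>M_*$.} The mass $M'=\|u_0\|^2$ satisfies $|M'-M|\lesssim d_0$. By Theorem \ref{hartree}(1), the waves of masses $M$ and $M'$ are within $O(d_0)$ of each other. It therefore suffices to prove \eqref{lip} for $u_0\in\Sigma_M$, with constants locally uniform in $M$. The map $u\mapsto W*|u|^2$ is locally Lipschitz from $H^1$ to $H^{1/2}$. Hence \eqref{split} and Lemma \ref{coer} give
$$
\mathcal E(u,v)-\mathcal I(\phi_M)\sim d(u,v)^2
$$
whenever $u\in\Sigma_M$, $[v]=0$ and $d(u,v)\le\delta_1$, for some $\delta_1>0$. The left side is conserved. So $d(u(t),v(t))\le Cd_0$ as long as the distance has remained at most $\delta_1$. This distance is continuous in time by Theorem \ref{gwp}. If $Cd_0<\delta_1$, the bound therefore holds for all $t$.

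\emph{Case $M\le M_*$.} We use the compactness argument of Cazenave and Lions \cite{CL}. Take data whose distance to the orbit tends to zero, and let $(u^j,v^j)$ be the values of the corresponding solutions at arbitrary times $t_j$. Then $\|u^j\|^2\to M$ and $\mathcal E(u^j,v^j)\to\mathcal I(\phi_M)$, which is $\min_{\Sigma_M}\mathcal I$ by Theorem \ref{mini}. Along a subsequence, $u^j$ converges weakly in $H^1$ to some $u\in\Sigma_M$. By \eqref{split} and lower semicontinuity, $u$ is a minimizer, $\mathcal I(u^j)\to\mathcal I(u)$, and $v^j+W*|u^j|^2\to0$ in $H^{1/2}$. Thus $u^j\to u\in\mathcal O_M$ strongly and $d(u^j,v^j)\to0$. This proves stability.
\end{pf}

\begin{thebibliography}{99}\small
\bibitem{An} J. Angulo, Nonlinear stability of periodic traveling wave solutions to the Schr\"odinger and the modified Korteweg-de Vries equations, \emph{J. Differential Equations} 235 (2007), 1--30.
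\bibitem{AMP} J. Angulo, C. Matheus and D. Pilod, Global well-posedness and non-linear stability of periodic traveling waves for a Schr\"odinger-Benjamin-Ono system, \emph{Commun. Pure Appl. Anal.} 8 (2009), 815--844.
\bibitem{AM} J. Angulo and J. F. Montenegro, Orbital stability of solitary wave solutions for an interaction equation of short and long dispersive waves, \emph{J. Differential Equations} 174 (2001), 181--199.
\bibitem{BOP} D. Bekiranov, T. Ogawa and G. Ponce, Interaction equations for short and long dispersive waves, \emph{J. Funct. Anal.} 158 (1998), 357--388.
\bibitem{CL} T. Cazenave and P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 85 (1982), 549--561.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.
\bibitem{DF} P. Dai and J. Forlano, Local and global well-posedness for the extended Schr\"odinger-Benjamin-Ono system, arXiv:2606.19250.
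\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and non-uniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} 75 (2022), 3--59.
\bibitem{Do} L. Domingues, Sharp well-posedness results for the Schr\"odinger-Benjamin-Ono system, arXiv:1412.5359.
\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation, arXiv:2611.02980.
\bibitem{FL} R. L. Frank and E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\R$, \emph{Acta Math.} 210 (2013), 261--318.
\bibitem{FrL} J. Fr\"ohlich and E. Lenzmann, Mean-field limit of quantum Bose gases and nonlinear Hartree equation, arXiv:math-ph/0409019.
\bibitem{FO} M. Funakoshi and M. Oikawa, The resonant interaction between a long internal gravity wave and a surface gravity wave packet, \emph{J. Phys. Soc. Japan} 52 (1983), 1982--1995.
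\bibitem{GH} T. Gallay and M. H\u{a}r\u{a}gu\c{s}, Orbital stability of periodic waves for the nonlinear Schr\"odinger equation, \emph{J. Dynam. Differential Equations} 19 (2007), 825--865.
\bibitem{Le} E. Lenzmann, Uniqueness of ground states for pseudorelativistic Hartree equations, \emph{Anal. PDE} 2 (2009), 1--27.
\bibitem{Li} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, \emph{Stud. Appl. Math.} 57 (1977), 93--105.
\bibitem{Oh} T. Oh, Invariance of the Gibbs measure for the Schr\"odinger-Benjamin-Ono system, \emph{SIAM J. Math. Anal.} 41 (2009), 2207--2225.
\bibitem{PW} F. Pacella and T. Weth, Symmetry of solutions to semilinear elliptic equations via Morse index, \emph{Proc. Amer. Math. Soc.} 135 (2007), 1753--1762.
\bibitem{Pe} H. Pecher, Rough solutions of a Schr\"odinger-Benjamin-Ono system, \emph{Differential Integral Equations} 19 (2006), 517--535.
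\bibitem{We} M. I. Weinstein, Lyapunov stability of ground states of nonlinear dispersive evolution equations, \emph{Comm. Pure Appl. Math.} 39 (1986), 51--67.
\bibitem{XZZ} J. Xia, C. Zhang and X. Zhang, Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy, arXiv:2611.05138.
\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.
\end{thebibliography}
\end{document}
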